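# Second-order laws of the logarithm for wavelet density estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giné and Nickl proved a law of the logarithm for the uniform deviation of the linear wavelet density estimator. We remove its regularity assumptions and determine the next order, both in distribution and almost surely. The results hold in every dimension, for every bounded density and every bounded compactly supported scaling function. The deviation has a Gumbel limit whenever $j_n\to\infty$ and $n/(j_n2^{dj_n})\to\infty$, and the latter condition cannot be weakened. We also find the exact upper and lower almost sure fluctuations.

## 1. Introduction and results

Let $X_1,X_2,\dots$ be i.i.d. on $\mathbb R^d$ with law $P$ and bounded density $p$. Put $M=\operatorname{ess\,sup}p$. Let $\phi$ be a bounded, compactly supported Borel function with orthonormal integer translates. The linear estimator at level $j$ is
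$$p_{n,j}(y)=\frac{2^{dj}}n\sum_{l\le n}\sum_{k\in\mathbb Z^d}\phi(2^jy-k)\phi(2^jX_l-k).$$

Put $\sigma(s)^2=\sum_k\phi(s-k)^2$, and let $w\ge0$ be a $\mathbb Z^d$-periodic function with $\sup w\sigma=1$. The choice $w=1/\sigma$ (zero where $\sigma=0$) is the normalization of [GN09]. The choice $w=1/\sup\sigma$ gives the plain sup-norm. Define
$$T_{n,j}=\sqrt{\frac n{M2^{dj}}}\ \sup_{y\in\mathbb R^d}w(2^jy)\,|p_{n,j}(y)-\mathbb Ep_{n,j}(y)|,\qquad a_j=\sqrt{2\log 2^{dj}},$$
and let $b_{n,j}=\inf\{u:\mathbb P(T_{n,j}\le u)\ge e^{-1}\}$. For a sequence $j_n$ we write $T_n,a_n,b_n$. We use three conditions:

- **(A)** $j_n\to\infty$ and $n/(j_n2^{dj_n})\to\infty$.
- **(B)** $j_n/\log\log n\to\infty$.
- **(C)** $j_n\to\infty$ and $n/(j_n^32^{dj_n})\to\infty$.

### Previous results

Theorem 2 of Giné and Nickl [GN09] states that $T_n/a_n\to1$ almost surely, for $d=1$ and $w=1/\sigma$. In addition to (A) and (B), it assumes that:

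- $j_n$ is nondecreasing and $j_{2n}-j_n$ is bounded;
- $p$ is uniformly continuous;
- $\phi$ is a father wavelet with bounded variation of some finite order, uniformly continuous on its supporting interval.

Massiani [Ma03] and, in any dimension, Varron [Va08] proved first-order laws on compact sets, for continuous positive $p$ and $\phi$ of bounded variation. For kernel estimators, first-order laws uniform in the bandwidth are given in [VV].

Gumbel limits go back to Smirnov and to Bickel and Rosenblatt; see [GKS04] for kernel estimators on the whole line. Giné and Nickl [GN10] obtained them for Haar and low-order Battle–Lemarié wavelets on $[0,1]$, with $p$ Hölder and positive and $2^{j_n}=O(n/\log^4n)$. They left Daubechies wavelets open.

Bull [Bu13] proved a Gumbel limit for compactly supported $\phi\in C^2$ such that $\sigma^2$ has a unique, nondegenerate maximum per period. He verified this by computer for Daubechies wavelets and symlets with 6 to 20 vanishing moments. Konakov, Panov and Piterbarg [KPP] treat other projection estimators whose variance has finitely many maxima. Chernozhukov, Chetverikov and Kato [CCK14] construct confidence bands without establishing a limit law. For the largest of equiprobable multinomial counts, a Gumbel limit under the analogue of (A) is classical [KSC78].

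Second-order almost sure laws are known for Wiener increments [Re82]. I know of none for wavelet estimators.

### New results

Write $\Rightarrow\mathsf G$ for convergence in law to the distribution function $\exp(-e^{-x})$.

**Theorem 1.** Under (A), $b_n/a_n\to1$ and $a_n(T_n-b_n)\Rightarrow\mathsf G$.

**Theorem 2.**

(i) If $j_n^-\le j_n^+$ both satisfy (A) and (B), then almost surely
$$\limsup_n\max_{j_n^-\le j\le j_n^+}\frac{a_j|T_{n,j}-b_{n,j}|}{\log\log n}\le3,\qquad \max_{j_n^-\le j\le j_n^+}\Big|\frac{T_{n,j}}{a_j}-1\Big|\to0 .$$

(ii) If $j_n$ is nondecreasing and satisfies (A) and (B), then almost surely
$$\limsup_n\frac{a_n(T_n-b_n)}{\log(j_n\log n)}=1,\qquad \liminf_n\frac{a_n(T_n-b_n)}{\log\log\log n}=-1 .$$

Part (i) contains [GN09, Theorem 2] without any of the additional assumptions listed above. Part (ii) gives the exact size of the fluctuations in that theorem.

The third theorem identifies the centering in two standard situations. Let $Q=[0,1)^d$, let $\mathsf g_k$ be i.i.d. standard normal, and put
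$$T^*_{n,j}=\sqrt{\frac n{2^{dj}}}\sup_{y\in Q}\frac{w(2^jy)|p_{n,j}(y)-\mathbb Ep_{n,j}(y)|}{\sqrt{p(y)}},\qquad W_j=\sup_{s\in2^jQ}w(s)\Big|\sum_k\phi(s-k)\mathsf g_k\Big| .$$
Let $b_j^W$ be the $e^{-1}$-quantile of $W_j$. It does not depend on $p$.

**Theorem 3.**

(i) We have $a_j(W_j-b_j^W)\Rightarrow\mathsf G$. If $p$ is continuous and positive near $\overline Q$, then Theorems 1 and 2 hold for $T^*$ and its quantiles. If also (C) holds and $p$ has modulus of continuity $o(1/\log(1/\delta))$ there, then $a_n(T_n^*-b^W_{j_n})\Rightarrow\mathsf G$.

(ii) Let $w=1/\sigma$, and suppose $M-p(y)\asymp\min(1,|y-y_0|^\alpha)$ for some $y_0$ and $\alpha>0$. Suppose the set $\mathcal V=\{(\phi(s-k)/\sigma(s))_k:s\in Q,\ \sigma(s)>0\}$ has $\delta$-covering numbers $\asymp\delta^{-m}$. Then under (C),
$$b_n^2=a_n^2+(m-1-2d/\alpha)\log j_n+O(1).$$

Part (i) covers all Daubechies wavelets and symlets, including those that are not $C^2$. It shows that Bull's hypothesis is unnecessary for a Gumbel limit. It does not decide whether that hypothesis holds, and its centering is a quantile rather than a closed formula.

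**Example.** Let $d=1$, $w=1/\sigma$, and let $\phi$ be a Lipschitz father wavelet. Then $\sigma$ is bounded below [GN09, (20)], so $\mathcal V$ is a Lipschitz curve. The curve is not constant, because its endpoints differ by a shift of coordinates. Hence $m=1$. For a normal density and $j_n=\lfloor\theta\log_2n\rfloor$ with $0<\theta<1$, Theorems 2 and 3 give, almost surely,
$$\liminf_n\frac{T_n^2-2j_n\log2}{\log\log n}=-1,\qquad\limsup_n\frac{T_n^2-2j_n\log2}{\log\log n}=3 .$$
The law of the logarithm says only that the numerator is $o(\log n)$.

**Sharpness of (A).** Take $\phi=p=1_Q$ and $w=1$. Then $a_nT_n$ takes values in two translates of a lattice with spacing $a_n\sqrt{2^{dj_n}/n}$. If $n/(j_n2^{dj_n})\not\to\infty$, this spacing is bounded below along a subsequence. No centering then gives a continuous limit law.

**Method.** We do not compute any tail probability up to asymptotic equivalence. Instead, integration by parts shows that the expected number of exceedances of a level $u$, once smoothed, satisfies $\Psi'(u)\sim-a_j\Psi(u)$ (Proposition 5). The combination of smoothing and integration by parts is in the spirit of Stein's method. Poissonization [DM92] and the separation of blocks by gaps [LLR83] are classical devices.

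## 2. Cells, Poissonization and tail bounds

Write $H=2^{dj}$ and $a=a_j$, so that $H=e^{a^2/2}$. Constants $c,C>0$ do not depend on the level or the sample size. Elements $i\in\mathbb Z^d$ are called *cells*.

### 2.1 The properties we use

Choose an integer $R$ with $\operatorname{supp}\phi\subset[1-R,R-1]^d$. Put
$$f_k=(H/M)^{1/2}\phi(2^j\cdot-k),\qquad N_i(x)=\sup_{s\in i+Q}w(s)\Big|\sum_k\phi(s-k)x_k\Big| .$$
Then $T_{n,j}=\max_iN_i(\zeta)$, where $\zeta_k=n^{-1/2}\sum_{l\le n}(f_k(X_l)-Pf_k)$. The proofs of Theorems 1 and 2 use only this representation and the following properties.

- **(F1)** $|f_k|\le CH^{1/2}$, $|Pf_k|\le CH^{-1/2}$, and $f_k$ vanishes off $2^{-j}(k+[-R,R]^d)$.
- **(F2)** $P(\sum_kv_kf_k)^2\le\sum_kv_k^2$.
- **(F3)** $N_i$ is a seminorm with $N_i(x)^2\le\sum_{|k-i|_\infty\le R}x_k^2$.
- **(F4)** For each $\eta\in(0,1)$ and all large $j$, at least $c_\eta H$ cells $i$ admit a vector $v$, supported on $\{|k-i|_\infty\le R\}$, with $v\cdot x\le N_i(x)$ for all $x$ and $P(\sum_kv_kf_k)^2\ge1-\eta$.

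Properties (F1)–(F3) follow from boundedness, orthonormality and Cauchy–Schwarz.

For (F4), choose $s_0\in Q$ with $(w\sigma)(s_0)^2>1-\eta/2$. Put $v_k=w(s_0)\phi(s_0+i-k)$ and $\psi=\sum_kw(s_0)\phi(s_0-k)\phi(\cdot-k)$. Then $\int\psi^2>1-\eta/2$, and
$$P\Big(\sum_kv_kf_k\Big)^2=M^{-1}\int\psi(z)^2p(2^{-j}(i+z))\,dz .$$
If $y$ is a Lebesgue point of $p$ and $i=\lfloor2^jy\rfloor$, this tends to $M^{-1}p(y)\int\psi^2$. The limit exceeds $1-\eta$ on a set of positive measure. Fatou's lemma now gives (F4).

### 2.2 Poissonization

Let $\tau_1<\tau_2<\cdots$ be the arrival times of an independent unit-rate Poisson process. The points $(\tau_l,X_l)$ form a Poisson process, with natural filtration $(\mathcal F_t)$. Put
$$V_k(t)=\sum_{\tau_l\le t}f_k(X_l)-tPf_k,\qquad\xi(t)=V(t)/\sqrt t,$$
$$Z_i(t)=N_i(\xi(t)),\qquad Z(t)=\max_iZ_i(t).$$
For $t=\infty$, let $\xi(\infty)$ be centered Gaussian with the same covariances $Pf_kf_{k'}$. The maxima exist because $\sum_kf_k^2\le CH$, which makes the coefficient sequences square summable. By (F1),
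$$|\sqrt n\,T_{n,j}-\sqrt s\,Z(s)|\le C|s-n|H^{-1/2}\qquad(\tau_n\le s<\tau_{n+1}).\tag{1}$$

The process $Z_i(\cdot)$ depends only on the points with $X_l\in U_i=2^{-j}(i+[-2R,2R]^d)$. So sets of cells at mutual sup-distance greater than $r:=4R$ are independent. This also holds at $t=\infty$.

Suppose each event $E_i$ is determined by the points in $U_i$. Splitting the cells into residue classes modulo $r+1$ gives
$$\mathbb P(\text{no }E_i\text{ occurs})\le\exp\Big(-c\sum_i\mathbb P(E_i)\Big).\tag{2}$$
The same inequality holds conditionally on any $\mathcal F_s$.

Put $\kappa=\sqrt{H/t}$. From now on, $(j,t)$ runs through an arbitrary sequence with
$$a\to\infty,\qquad a\kappa\to0 .$$
This is condition (A). Asymptotic statements are proved for arbitrary sequences of the remaining parameters. By choosing worst cases, they therefore hold uniformly in those parameters.

### 2.3 Tail bounds

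Call a centered random vector of bounded dimension *standard* if its covariance is at most $I$ and it is either Gaussian or compensated compound Poisson with jumps of norm $O(\kappa)$.

**Lemma 4.** For standard $Y$,
$$\mathbb Ee^{\theta|Y|}\le e^{\theta^2/2+o(a^2)}\qquad(0\le\theta\le2a),\tag{3}$$
$$\mathbb P(|Y|>x)\le\mathbb E|Y|^2\,e^{-x^2/2+o(a^2)}\qquad(a/5\le x\le2a).\tag{4}$$
If $Y$ is scalar with variance one, then $\mathbb P(Y>\rho a)=H^{-\rho^2+o(1)}$ for each fixed $\rho>0$.

*Proof.* Let $v$ be a unit vector and $s_v=\operatorname{Var}(v\cdot Y)\le1$. If $\nu$ is the Lévy measure of $Y$ and $\theta=O(a)$, then
$$\log\mathbb Ee^{\theta v\cdot Y}=\int(e^{\theta v\cdot h}-1-\theta v\cdot h)\,\nu(dh)=(1+o(1))s_v\theta^2/2 .$$
The final expression is also valid for Gaussian $Y$. The last assertion of the lemma follows from the Gärtner–Ellis theorem.

Given $\eta>0$, choose finitely many unit vectors $v$ with $|y|\le(1+\eta)\max_v v\cdot y$ for all $y$. Summing over them and letting $\eta\downarrow0$ gives (3).

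For (4), use $\chi(z)=e^z-1-z\ge0$ and the inequality $e^{sz}-1\le se^z$ for $s\in[0,1]$. Markov's inequality gives
$$\mathbb P(v\cdot Y>\theta)\le\frac{\mathbb E\chi(\theta v\cdot Y)}{\chi(\theta^2)}\le\frac{s_ve^{(1+o(1))\theta^2/2}}{\chi(\theta^2)} .$$
Take $\theta=x/(1+\eta)$, sum over $v$, and let $\eta\downarrow0$. ∎

## 3. The exceedance intensity

A *block family* is a collection of disjoint sets $B$ of cells, whose cardinalities are bounded along the sequence. Let $S_B(t)$ be the vector of those $\xi_k(t)$ with $k$ within sup-distance $R$ of $B$. It is standard, and its covariance $\Sigma_B$ does not depend on $t$. The seminorm $N_B=\max_{i\in B}N_i$ satisfies $N_B(S_B)\le|S_B|$. Moreover,
$$\sum_B\operatorname{tr}\Sigma_B\le CH.\tag{5}$$
Define
$$\Lambda_t(u)=\sum_B\mathbb P\big(N_B(S_B(t))>u\big),\qquad\ell(t)=\inf\{u>0:\Lambda_t(u)\le1\}.$$
Call the family *rich* if $\liminf\Lambda_t((1-\eta)a)>1$ for every $\eta\in(0,1)$. For the family of single cells, (F4) and Lemma 4 give $\Lambda_t((1-\eta)a)\ge H^{\eta+o(1)}$, so this family is rich.

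**Proposition 5.** For a rich family, $\ell(t)\sim a$. If $t'\in[t,\infty]$, $\gamma=1-t/t'$ and $x=o(a^2)$, then
$$\log\Lambda_{t'}(\ell(t)+x/a)=-x+o(1+|x|+\gamma a^2),\tag{6}$$
$$a(\ell(t')-\ell(t))=o(1+\gamma a^2).\tag{7}$$
If $\kappa a^3\to0$, the term $\gamma a^2$ can be omitted from both.

*Proof.* **Step 1: smoothing.** Call $B$ *active* if $\operatorname{tr}\Sigma_B\ge1/16$. By (5) there are at most $CH$ active blocks. Let $\Lambda^\circ$ be their contribution to $\Lambda$. For inactive $B$ the vector $4S_B$ is standard, so (4) and (5) give
$$0\le\Lambda(u)-\Lambda^\circ(u)\le H^{-2}\qquad(u\ge a/2).\tag{8}$$

Choose $\beta\to\infty$ with $\beta\le a$ and $\beta^3\kappa a\to0$. If $\kappa a^3\to0$, require also $\beta^3\kappa a^3\to0$. Put $\varepsilon=1/(\beta a)$, so that $\kappa=o(\varepsilon)$.

Fix a block and drop its index. Let $\tilde N$ be the convolution of $N$ with a fixed smooth probability density rescaled to the ball of radius $\varepsilon$. The seminorm $N$ is 1-Lipschitz and satisfies $y\cdot\nabla N(y)=N(y)$ almost everywhere. Hence
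$$|\tilde N-N|\le\varepsilon,\qquad|\nabla\tilde N|\le1,\qquad|y\cdot\nabla\tilde N(y)-N(y)|\le2\varepsilon,\tag{9}$$
and $|\nabla^l\tilde N|\le C\varepsilon^{1-l}$ for $l=2,3$.

Let $g(z)=1/(1+e^{-z})$ and $F(y)=g((\tilde N(y)-u)/\varepsilon)$. We have $g'>0$ and $|g^{(l)}|\le g$ for $l\le3$. Therefore
$$|\nabla^lF(y+h)|\le C\varepsilon^{-l}F(y)\qquad(0\le l\le3,\ |h|\le\varepsilon).\tag{10}$$
Also $F\le e^{\theta a(\tilde N-u)}$ for $0\le\theta\le\beta$. Define
$$\Psi_t(u)=\sum_{B\text{ active}}\mathbb EF_B(S_B(t)).$$

Steps 2 and 3 apply at any time in $[t,\infty]$, which we omit from the notation. Call $u$ *central* if $u\sim a$ and $\log\Psi(u)=o(a^2)$.

**Step 2: the differential relation.** We claim that for central $u$,
$$(\log\Psi)'(u)=-(1+o(1))a.\tag{11}$$

Let $\nu$ be the Lévy measure of $S$. Then $\int hh^{\mathsf T}d\nu=\Sigma$ and $\int|h|^3d\nu\le C\kappa$. For a vector field $\Phi$ of polynomial growth, the Mecke formula [LP17, Theorem 4.1] gives
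$$\mathbb E[S\cdot\Phi(S)]=\int\mathbb E\big[h\cdot(\Phi(S+h)-\Phi(S))\big]\nu(dh).\tag{12}$$
Take $\Phi(y)=yF(y)$. Taylor's formula and (10) yield
$$\mathbb E[|S|^2F(S)]=\mathbb E[\Sigma S\cdot\nabla F(S)]+O\big(\mathbb E[(1+\kappa\varepsilon^{-2}|S|)F(S)]\big).\tag{13}$$
For Gaussian $S$, (13) follows from Gaussian integration by parts. Note that $\nabla F=(-\partial_uF)\nabla\tilde N$, where $0<-\partial_uF\le a^2F$.

Put $Y=(I+(I-\Sigma)^2)^{1/2}S$. This vector is standard, because $z(1+(1-z)^2)\le z(2-z)\le1$ on $[0,1]$. It satisfies $|Y|^2=|S|^2+|(I-\Sigma)S|^2$. Fix a small $\eta>0$ and consider the event
$$\mathcal G=\{N(S)\ge(1-\eta)a,\ |Y|^2\le(1+\eta)a^2\}.$$
On $\mathcal G$, the inequality $|S|\ge N(S)$ forces $|(I-\Sigma)S|^2\le3\eta a^2$. By (9), on $\mathcal G$ we therefore have
$$|S|^2=(1+O(\eta))a^2,\qquad\Sigma S\cdot\nabla\tilde N(S)=(1+O(\sqrt\eta))a,\qquad1+\kappa\varepsilon^{-2}|S|=o(a^2).$$

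The complement of $\mathcal G$ contributes little:
$$\mathbb E[(1+|S|^2)F(S);\mathcal G^c]\le H^{-1-\eta+o(1)}.\tag{14}$$
To see this, put $z=\sqrt{1+\eta}\,a$. On $\{|Y|>z\}$ the integrand is at most $(1+z^2)e^{z|Y|-z^2}$. On the rest of $\mathcal G^c$ we have $|S|\le z$ and $N(S)<(1-\eta)a$, so
$$F(S)\le e^{2a(\tilde N(S)-u)}\le e^{a|S|-(1+\eta)a^2+o(a^2)}.$$
In both cases (3) gives (14).

Now sum (13) over the active blocks. Powers of $a$ are $H^{o(1)}$, so
$$(1+O(\eta))a^2\Psi(u)=-(1+O(\sqrt\eta))a\Psi'(u)+O(H^{-\eta+o(1)}).$$
Since $\Psi(u)=H^{o(1)}$ and $\eta$ is arbitrary, (11) follows.

Consequently, for central $u$ and $x=o(a^2)$,
$$\log\Psi(u+x/a)=\log\Psi(u)-(1+o(1))x.\tag{15}$$
Indeed, move from $u$ towards $u+x/a$, stopping if $\log\Psi$ has changed by $2|x|$. All points visited are central. By (11) and the mean value theorem, the stop never occurs and (15) holds.

**Step 3: removing the smoothing.** Fix $\theta>0$. For $z\le1$ we have $g(z-\beta\theta)\le(1+e)e^{-\beta\theta}g(z)$. Together with $|\tilde N-N|\le\varepsilon$ and the monotonicity of $g$, this gives
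$$g(\beta\theta-1)\Lambda^\circ(u)\le\Psi(u-\theta/a),\qquad\Psi(u+\theta/a)\le\Lambda^\circ(u)+(1+e)e^{-\beta\theta}\Psi(u).$$
Apply (15) and (8), and let $\theta\downarrow0$. We obtain
$$\Lambda(u)\sim\Psi(u)\quad\text{for central }u.\tag{16}$$

**Step 4: changing the time.** Let $S=S(s)$, with Lévy measure $\nu_s$. The generator of the compound Poisson process $V$ gives
$$s\frac d{ds}\mathbb EF(S)=\int\mathbb E[F(S+h)-F(S)-h\cdot\nabla F(S)]\,\nu_s(dh)-\tfrac12\mathbb E[S\cdot\nabla F(S)].$$
Apply (12) with $\Phi=\nabla F$ to the last term. The second-order Taylor terms cancel. By (10), the remainder is at most $C\sqrt{H/s}\,\varepsilon^{-3}\mathbb EF(S)$ in absolute value. Summing over active blocks and integrating in $s$ gives, for every $u$,
$$|\log\Psi_{t'}(u)-\log\Psi_t(u)|\le C\Delta,\qquad\Delta:=\beta^3\kappa a^3\gamma=o(\gamma a^2).\tag{17}$$
The case $t'=\infty$ follows from the central limit theorem with $j$ fixed.

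**Step 5: conclusion.** Let $\eta>0$ be small. Richness and (8) give $\Psi_t((1-2\eta)a)>1$ eventually. The bound $F\le e^{a(\tilde N-u)}$ and (3) give $\Psi_t((1+\eta)a)\le H^{-2\eta+o(1)}$. So $\Psi_t(u_0)=1$ for some $u_0\sim a$.

By (17), $u_0$ is central at time $t'$. Then (15)–(17) give
$$\log\Lambda_{t'}(u_0+x/a)=-x+o(1+|x|)+O(\Delta).$$
By monotonicity of $\Lambda_{t'}$, it follows that $a(\ell(t')-u_0)=o(1)+O(\Delta)$. In particular $a(\ell(t)-u_0)\to0$. This proves (6) and (7). If $\kappa a^3\to0$, then $\Delta\to0$, which proves the last assertion. ∎

From now on, $\Lambda$ and $\ell$ refer to single cells unless stated otherwise. We write $S_i$ for $S_{\{i\}}$, which has dimension $D=(2R+1)^d$.

## 4. Proof of Theorem 1

**Proposition 6.** Let $t\le t'\le t(1+a^{-2})$. There are numbers $\mu=\ell(t)+O(1/a)$ such that $a(Z(t)-\mu)\Rightarrow\mathsf G$ and $a(Z(t')-\mu)\Rightarrow\mathsf G$. If $\kappa a^3\to0$, then also $a(Z(\infty)-\mu)\Rightarrow\mathsf G$.

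*Proof.* Fix an integer $L\ge10d$. For an offset $z\in\{0,\dots,L-1\}$, delete every cell having a coordinate $i_l$ with $\lfloor i_l/r\rfloor\equiv z\pmod L$. The remaining cells form cubes of side $(L-1)r$ at mutual distance greater than $r$. These cubes are a family of independent blocks.

Each cell is deleted for at most $d$ offsets. Apply this to a maximizing cell at each of the times $t,t',\infty$, and average over offsets. For some deterministic offset, the maximum $Z'$ over the remaining cells satisfies
$$\mathbb P(Z'(s)\ne Z(s))\le3d/L\qquad(s=t,t',\infty).$$

Let $\Lambda'$ and $\ell'$ refer to this family. For $u\to\infty$, the exceedance probability of each block is $O(u^{-2})$ by Chebyshev's inequality. Independence gives
$$\mathbb P(Z'(s)\le u)=\exp\big(-(1+o(1))\Lambda'_s(u)\big).\tag{18}$$
By (2), $\mathbb P(Z(t)\le(1-\eta)a)\to0$. Since $3d/L<e^{-1}$, (18) shows that the family is rich.

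Now (6) and (18) give $a(Z'(s)-\ell'(t))\Rightarrow\mathsf G$ at each of the two or three times in the statement. At those times, the law of $a(Z(s)-\ell'(t))$ is within Kolmogorov distance $3d/L+o(1)$ of $\mathsf G$. Letting $L\to\infty$ sufficiently slowly produces a common centering $\mu$.

Finally, the union bound, (2) and (6) show that $a(Z(t)-\ell(t))$ is tight. Hence $\mu=\ell(t)+O(1/a)$. ∎

To prove Theorem 1, let $t_\pm=n\pm n^{2/3}$. Since $a^2\le2\log n$ eventually, Proposition 6 applies to $t_-$ and $t_+$.

Let $\vartheta\le\vartheta'$ be stopping times with values in $[t_-,t_+]$, and choose a maximizing cell at time $\vartheta$. The increment of its $D$ coordinates of $V$ between $\vartheta$ and $\vartheta'$ has second moment at most $2Dn^{2/3}$. Hence
$$\sqrt{\vartheta'}Z(\vartheta')\ge\sqrt\vartheta Z(\vartheta)-O_{\mathbb P}(n^{1/3}).$$
Apply this to the pairs $(t_-,\tau)$ and $(\tau,t_+)$, where $\tau=(\tau_n\vee t_-)\wedge t_+$. Using (1), $\tau_n-n=O_{\mathbb P}(\sqrt n)$ and $Z(t_\pm)=O_{\mathbb P}(a)$, we get
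$$Z(t_-)-o_{\mathbb P}(1/a)\le T_n\le Z(t_+)+o_{\mathbb P}(1/a).$$
Thus $a(T_n-\mu)\Rightarrow\mathsf G$. The $e^{-1}$-quantile of $\mathsf G$ is zero, so (7) gives
$$b_n=\mu+o(1/a)=\ell(n)+O(1/a).\tag{19}$$
Since $\ell(n)\sim a$, Theorem 1 follows. ∎

## 5. Proof of Theorem 2

Put $\Theta_j(s)=a(Z(s)-\ell(s))$.

### 5.1 Bounds valid for all large $n$

**Lemma 7.** Let $t'=t(1+a^{-2})$, $x\to\infty$ and $x=o(a^2)$. Then
$$\mathbb P\Big(\sup_{[t,t']}\Theta_j>x\Big)\le e^{-(1+o(1))x},\qquad\mathbb P\Big(\inf_{[t,t']}\Theta_j<-x\Big)\le\exp\big(-e^{(1+o(1))x}\big).$$

*Proof.* Fix a cell $i$ and a stopping time in $[t,t']$. By Doob's inequality, with conditional probability at least $1/2$, the cell's coordinates of $V$ move by at most $\sqrt{2Dt}/a$ in norm up to time $t'$. Also $\sqrt{t/t'}\ge1-a^{-2}/2$.

Therefore, for $u\sim a$, once $Z_i\ge u$ it stays above $u-C/a$ until $t'$ with conditional probability at least $1/2$. Use this at the first passage time of each cell, together with the union bound. Then use it at time $t$, together with (2). We obtain
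$$\mathbb P\Big(\sup_{[t,t']}Z>u\Big)\le2\Lambda_{t'}(u-C/a),\qquad\mathbb P\Big(\inf_{[t,t']}Z<u-C/a\Big)\le e^{-c\Lambda_t(u)}.$$
Now apply (6) and (7). ∎

Consider the pairs $(q,j)$ such that $j\in[j_n^-,j_n^+]$ for some $n\in[2^q,2^{q+1})$. For large $q$ they satisfy $j\le q+1$ and $\log q=o(a^2)$. For each pair, cover $[2^{q-1},2^{q+2}]$ by $O(j)$ intervals as in Lemma 7. This gives $O(q^2)$ intervals for each $q$.

Fix $\eta>0$. By Borel–Cantelli, almost surely, for all large $q$ and all these $j$ and $s$,
$$-(1+\eta)\log\log q\le\Theta_j(s)\le(3+\eta)\log q.\tag{20}$$

For a single nondecreasing sequence $j_n$, take $x=(1+\eta)\log(jq)$ instead. Each pair then contributes probability $O(q^{-1-\eta/2})$. The pairs form a chain in the coordinatewise order, so $q+j$ is injective on them. Since $q+j\le2q+1$, the probabilities are summable. Thus eventually
$$\Theta_j(s)\le(1+\eta)\log(jq).\tag{21}$$

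By the law of the iterated logarithm, $|s-n|=O(\sqrt{n\log\log n})$ for $\tau_n\le s<\tau_{n+1}$. By (20), $Z(s)=O(a)$. So (1), (7), (19) and (B) give, almost surely and uniformly in $j\in[j_n^-,j_n^+]$,
$$a_j(T_{n,j}-b_{n,j})=\Theta_j(s)+O(1)\qquad(\tau_n\le s<\tau_{n+1}).\tag{22}$$

Since $\log q=\log\log n+O(1)$ and $b_{n,j}\sim a_j$ uniformly, this proves (i). In (ii), it shows that the limsup is at most $1$ and the liminf is at least $-1$. It remains to show that both values are attained.

### 5.2 Conditioning on the past

The sequence $j_n$ is nondecreasing and eventually at most $\log_2n$. So the set $\mathcal K$ of integers $q$ for which it has at most three jumps in $(4^q,2\cdot4^q]$ has lower density at least $1/2$. In particular $\sum_{q\in\mathcal K}1/q=\infty$.

For $q\in\mathcal K$, there is an interval $[s_q,9s_q/8)\subset[4^q,2\cdot4^q]$ on which $j_{\lfloor s\rfloor}$ has a constant value $j=j(q)$. Put $t=t_q=1.01s_q$. Almost surely, for large $q$, the relations $s\in[t,1.1t]$ and $\tau_n\le s<\tau_{n+1}$ imply $j_n=j(q)$.

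By (22), it suffices to prove, for each small $\eta>0$, that each of the following events occurs for infinitely many $q\in\mathcal K$:
$$\sup_{[t,1.1t]}\Theta_j>(1-\eta)\log(jq),\qquad\qquad\Theta_j(t)\le-(1-\eta)\log\log q.\tag{23}$$

We use the following criterion.

> Let $A_q\in\mathcal F_{1.1t_q}$ for $q\in\mathcal K$. Suppose $\mathbb P(A_q\mid\mathcal F_{t_q/2})\ge c/q$ on events $\Omega_q$ with $\mathbb P(\Omega_q)\to1$. Then almost surely infinitely many $A_q$ occur.

To prove it, note that $\sum q^{-1}1_{\Omega_q}=\infty$ almost surely. Otherwise the sum would be bounded on an event $\Omega'$ of positive probability. That would give $\sum q^{-1}\mathbb P(\Omega_q\cap\Omega')<\infty$, which is impossible. Since $1.1t_q\le t_{q'}/2$ for $q<q'$, Lévy's conditional Borel–Cantelli lemma proves the criterion.

Let $\mathcal T\subset[t,1.1t]$ be a set of at most $a^2$ times, with thresholds $u_s\sim a$. Define
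$$E_i=\bigcup_{s\in\mathcal T}\{Z_i(s)>u_s\},\qquad\lambda=\sum_i\mathbb P(E_i),\qquad\pi_i=\mathbb P(E_i\mid\mathcal F_{t/2}),$$
and let $\Gamma_i=\{|S_i(t/2)|\le1.1a\}$. Then, for large $q$,
$$\sum_i\mathbb P(\Gamma_i^c)\le H^{-1/5},\qquad\pi_i\le H^{-1/30}\ \text{ on }\Gamma_i.\tag{24}$$

The first bound follows from (4) and (5). For the second, write $S_i(s)=\sqrt{t/(2s)}\,S_i(t/2)+Y$, where $Y$ is standard and independent of $\mathcal F_{t/2}$. Since $1.1/\sqrt2<0.78$, an exceedance on $\Gamma_i$ forces $|Y|>a/5$. By (4), this has probability at most $H^{-1/25+o(1)}$. Summing over $\mathcal T$ gives (24).

### 5.3 The lower envelope

Take $\mathcal T=\{t\}$ and $u_t=\ell(t)-(1-\eta)(\log\log q)/a$. By (6), $\lambda=(\log q)^{1-\eta+o(1)}$. By Markov's inequality and (24), with probability tending to one,
$$\sum_i\pi_i\le\tfrac14\log q,\qquad\max_i\pi_i\le H^{-1/30}.$$

Given $\mathcal F_{t/2}$, each $E_i$ is independent of the family of events at distance greater than $r$. The Lovász local lemma [AS, Lemma 5.1.1] states that if $x_i\in[0,1)$ and $\pi_i\le x_i\prod_{0<|i'-i|_\infty\le r}(1-x_{i'})$, then no $E_i$ occurs with probability at least $\prod_i(1-x_i)$. It extends to countable families by continuity of measure.

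Taking $x_i=2\pi_i$ gives
$$\mathbb P(\text{no }E_i\text{ occurs}\mid\mathcal F_{t/2})\ge e^{-4\sum_i\pi_i}\ge1/q .$$
By the criterion, the second event in (23) occurs infinitely often.

### 5.4 The upper envelope

Put $\delta=512D(\log q)/a^2$, which tends to zero. Take
$$\mathcal T=\{t(1+l\delta):l=0,1,\dots\}\cap[t,1.1t],\qquad u_s=\ell(s)+(1-\eta)\log(jq)/a .$$
Then $cj/\log q\le|\mathcal T|\le a^2=O(q)$.

Let $s<s'$ be in $\mathcal T$, and put $\gamma=1-s/s'\ge\delta/2$. By (7), $u_{s'}=u_s+o(\gamma a)$. Therefore
$$\sqrt{s'}\,u_{s'}-\sqrt s\,(u_s+\gamma a/8)\ge\sqrt{s'}\,\gamma a/4 .$$
So $Z_i(s')>u_{s'}$ implies that either $Z_i(s)>u_s+\delta a/16$ or $|Y|>\sqrt\gamma\,a/4$, where
$$Y=\frac{\sqrt{s'}S_i(s')-\sqrt sS_i(s)}{\sqrt{s'-s}}.$$

The vector $Y$ is independent of $\mathcal F_s$. It has covariance at most $I$ and jumps $O(\kappa/\sqrt\gamma)$. Since $a\kappa\to0$, Bernstein's inequality in each coordinate gives
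$$\mathbb P(|Y|>\sqrt\gamma\,a/4)\le2De^{-\gamma a^2/(64D)}\le2Dq^{-4}.$$
Using (6) at time $s$, we conclude that
$$\sum_i\mathbb P(Z_i(s)>u_s,\ Z_i(s')>u_{s'})\le\Lambda_s(u_s+\delta a/16)+2Dq^{-4}\Lambda_s(u_s)\le q^{-3}\Lambda_s(u_s).$$
Bonferroni's inequality and (6) now yield, for large $q$,
$$\lambda\ge(1-o(1))\sum_{s\in\mathcal T}\Lambda_s(u_s)\ge\frac{cj}{\log q}(jq)^{-1+\eta/2}\ge\frac1q=H^{-o(1)}.$$

The variables $\pi_i1_{\Gamma_i}$ are independent at distances greater than $r$. By (24), their sum has mean at least $\lambda-H^{-1/5}$ and variance at most $CH^{-1/30}\lambda=o(\lambda^2)$. Thus $\sum_i\pi_i\ge\lambda/2$ with probability tending to one.

On that event, the conditional form of (2) gives $\mathbb P(\bigcup_iE_i\mid\mathcal F_{t/2})\ge c/q$. By the criterion, the first event in (23) occurs infinitely often. This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

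We use Anderson's inequality [An55] in the following form: a seminorm of a centered Gaussian vector increases stochastically when the covariance matrix increases.

**Part (i).** Let $\omega=\omega_j\to0$ be a large constant times the modulus of continuity of $p$ near $\overline Q$ at scale $C2^{-j}$. For $i\in2^jQ$ and $k$ within distance $R$ of such a cell, put $p_k=p(2^{-j}k)$ and redefine
$$f_k=\frac{(H/p_k)^{1/2}}{1+\omega}\phi(2^j\cdot-k),\qquad N_i(x)=\sup_{s\in i+Q}\frac{w(s)}{1+\omega}\Big|\sum_k\phi(s-k)\sqrt{\frac{p_k}{p(2^{-j}s)}}\,x_k\Big| .$$
Set all other $f_k$ and $N_i$ equal to zero. Then $T^*_{n,j}=(1+\omega)^2\max_iN_i(\zeta)$.

On the retained indices, the matrix $((1+\omega)^2Pf_kf_{k'})$ has boundedly many nonzero entries per row. By orthonormality and the choice of $\omega$, it is within $\omega$ of $I$ in operator norm. So $(Pf_kf_{k'})$ lies between $(1-3\omega)I$ and $I$.

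Properties (F1)–(F3) follow. Property (F4) holds for all $H$ retained cells, by evaluating at a point where $w\sigma$ is close to one. Thus Theorems 1 and 2 apply to $\max_iN_i(\zeta)$. They also apply to $T^*$, because the factor $(1+\omega)^2\to1$ multiplies both the statistic and its quantile.

Now assume (C) and $\omega=o(1/j)$, and let $b$ be the $e^{-1}$-quantile of $\max_iN_i(\zeta)$. Since $\omega a^2\to0$, we have $a(T_n^*-b)\Rightarrow\mathsf G$. Proposition 6 and (19) give $a(Z(\infty)-b)\Rightarrow\mathsf G$.

By Anderson's inequality, $Z(\infty)$ lies stochastically between $\sqrt{1-3\omega}\max_iN_i(\mathsf g)$ and $\max_iN_i(\mathsf g)$. Both differ from $W_j$ by at most $C\omega\max_k|\mathsf g_k|$, where $k$ ranges over $O(H)$ indices. This difference is $O_{\mathbb P}(\omega a)=o_{\mathbb P}(1/a)$.

Hence $a(W_j-b)\Rightarrow\mathsf G$ and $b_j^W=b+o(1/a)$, which proves the last assertion of (i). For the first assertion, take a normal density and a slowly growing sequence $j_n$ that assumes every large integer value.

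**Part (ii).** Return to the definitions of Section 2.1, and let $\Upsilon(u)=\mathbb P(N_0(\mathsf g)>u)$. By the covering assumption, the angular $\theta$-neighborhood of $\mathcal V\cup-\mathcal V$ in the unit sphere of $\mathbb R^D$ has measure $\asymp\theta^{D-1-m}$. Polar coordinates give, for $u\ge1$,
$$\Upsilon(u)\asymp\int_u^\infty(1-u^2/\rho^2)^{(D-1-m)/2}\rho^{D-1}e^{-\rho^2/2}\,d\rho\asymp u^{m-1}e^{-u^2/2}.$$
The last step uses the substitution $z=\rho^2-u^2$.

Let $p_i^-$ and $p_i^+$ be the infimum and supremum of $p$ on $U_i$. The covariance of $S_i$ lies between $(p_i^-/M)I$ and $(p_i^+/M)I$. Hence, with $\Upsilon(\infty)=0$,
$$\Upsilon\Big(u\sqrt{M/p_i^-}\Big)\le\mathbb P(Z_i(\infty)>u)\le\Upsilon\Big(u\sqrt{M/p_i^+}\Big).$$

Let $u\sim a$. There are $\asymp Hu^{-2d/\alpha}$ cells with $|2^{-j}i-y_0|\le u^{-2/\alpha}$. Each has $M/p_i^-\le1+Cu^{-2}$, so each contributes at least $c\Upsilon(u)$ to $\Lambda_\infty(u)$.

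Conversely, every cell contributes at most
$$C\Upsilon(u)\exp\big(-cu^2\min(1,\operatorname{dist}(y_0,U_i)^\alpha)\big).$$
Sum this over the at most $CH$ active cells, and use (8) for the others. The two bounds give
$$\Lambda_\infty(u)\asymp Hu^{m-1-2d/\alpha}e^{-u^2/2}.$$

Under (C), Proposition 5 gives $\Lambda_\infty(\ell(n))\to1$. Taking logarithms,
$$\ell(n)^2=a^2+(m-1-2d/\alpha)\log j+O(1).$$
By (19), $b_n^2=\ell(n)^2+O(1)$. This proves (ii). ∎
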